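\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}[1]{\mathcal{F}(#1)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Free Spaces and Coarse Universality]{Free Spaces Over Euclidean Spaces Are Not Coarsely Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Lipschitz-free space over a proper subset of a reflexive Banach space has Kalton's property $\Q$. In particular $c_0$ embeds neither coarsely nor uniformly into $\F{\R^d}$. We also show that $\ell_q$ bi-Lipschitz embeds into $\F{\R^d}$ if and only if $q\leq 2$.
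\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces are real. Given a metric space $M$ with a base point $0$, we write $Lip_0(M)$ for the space of real Lipschitz functions on $M$ that vanish at $0$, normed by the Lipschitz constant. The point evaluations span a closed subspace $\F{M}$ of $Lip_0(M)^*$, the Lipschitz-free space (or transportation cost space) over $M$. If $0\in N\subset M$, then $\F{N}$ is isometrically a subspace of $\F{M}$; see \cite{W}. We call $M$ proper if its closed balls are compact.

It is natural to ask which metric spaces can be found inside $\F{\R^d}$. For $d=1$ this space is $L_1$. For $d\geq 2$ it does not embed into $L_1$, by a theorem of A. Naor and G. Schechtman \cite{NS}. J. Bourgain \cite{B2} raised the question of whether the transportation cost over the plane is universal for finite metric spaces (see also \cite{ANN}). Here we consider the corresponding question for infinite spaces: does every separable metric space embed into $\F{\R^d}$, at least coarsely or uniformly? By I. Aharoni's theorem \cite{A}, this amounts to asking whether $c_0$ does.

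\medskip

A map $\psi$ between metric spaces is a coarse embedding if
$$\rho(d(x,y))\leq d(\psi(x),\psi(y))\leq \omega(d(x,y))$$
for some non-decreasing functions $\rho,\omega:[0,\infty)\to[0,\infty)$ with $\rho(t)\to\infty$ as $t\to\infty$. It is a uniform embedding if it is injective and both $\psi$ and $\psi^{-1}$ are uniformly continuous.

For an infinite set $A\subset\N$, let $[A]^k$ be the set of strictly increasing $k$-tuples in $A$. Two tuples $\bar n,\bar m$ are interlaced if
$$n_1\leq m_1\leq n_2\leq m_2\leq\dots\leq n_k\leq m_k.$$
Following N. Kalton \cite{K2}, a Banach space $Y$ has property $\Q$ with constant $C$ if the following holds for every $k$. Whenever $\Phi:[\N]^k\to Y$ satisfies $\norm{\Phi(\bar n)-\Phi(\bar m)}\leq 1$ for all interlaced pairs, there is an infinite $A\subset \N$ such that $\Phi([A]^k)$ has diameter at most $C$. Kalton proved that reflexive spaces and stable spaces have this property, and that it prevents coarse and uniform embeddings of $c_0$. Duals of subspaces of $c_0$ have it as well \cite{BLPP}.

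\medskip

The linear version of our question has been answered. M. C\'uth, M. Doucha and P. Wojtaszczyk \cite{CDW} embedded $\F{\R^d}$ into $C^1([0,1]^d)^*$, which is weakly sequentially complete by a result of Bourgain \cite{B1}. T. Kochanek and E. Perneck\'a \cite{KP} extended weak sequential completeness to free spaces over compact subsets of superreflexive spaces. These spaces therefore contain no linear copy of $c_0$. Such results do not rule out coarse or uniform copies, since even a Schur space can contain one \cite{K1}. As far as we know, the question was open for every $d\geq 2$.

\medskip

In Section 2 we place the free space over a proper subset of a Banach space inside the dual of a space of gradients, which is almost invariant under multiplication by continuous functions. In Section 3 we prove that such duals have property $\Q$ when the gradients take their values in a reflexive space. The proof combines the iterated weak limits of \cite{K2} with a stopping argument. The use of continuous multipliers in spaces of smooth functions goes back to Bourgain \cite{B1}. In Section 4 we deduce a negative answer to the question above in every dimension, and we determine which spaces $\ell_q$ bi-Lipschitz embed into $\F{\R^d}$. Our obstructions are infinite-dimensional and do not decide Bourgain's question about finite metric spaces.

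\section{Tightness}

For a compact Hausdorff space $K$ and a Banach space $E$, let $C(K,E)$ be the space of continuous maps from $K$ to $E$, with the supremum norm. If $X$ is a closed subspace of $C(K,E)$ and $\varphi\in C(K)$, we set
$$H_\varphi:X\to C(K,E)/X,\qquad H_\varphi u=\varphi u+X.$$
The map $\varphi\mapsto H_\varphi$ is linear and $\norm{H_\varphi}\leq\norm{\varphi}_\infty$.

\begin{definition}
The subspace $X$ is strongly tight if $H_\varphi$ is compact for every $\varphi\in C(K)$.
\end{definition}

It is enough to check this for a dense set of functions $\varphi$. In the scalar case the notion comes from the work of B. Cole and T. Gamelin \cite{CG} and of S. Saccone \cite{S}.

\medskip

This section is devoted to the following statement.

\begin{theorem}\label{ThmTight}
Let $M$ be a proper subset of a Banach space $Z$. There are a compact metrizable space $K$ and a strongly tight subspace $X$ of $C(K,Z^*)$ such that, for every $\eps>0$, $\F{M}$ is $(1+\eps)$-isomorphic to a subspace of $X^*$.
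\end{theorem}

We first treat a compact convex set $C\subset Z$ containing $0$. As in \cite{CDW} and \cite{KP}, we test the elements of the free space against smooth functions. Let $\mathcal A$ be the algebra of functions on $Z$ of the form
$$f(x)=G(z_1^*(x),\dots,z_m^*(x)),\qquad m\in\N,\quad G\in C^1(\R^m),\quad z_i^*\in Z^*.$$
Let $X_C$ be the closure in $C(C,Z^*)$ of the space of derivatives $\{Df_{|C}: f\in\mathcal A\}$. For $u\in X_C$ put
$$(Iu)(x)=\int_0^1\langle u(tx),x\rangle\,dt,\qquad x\in C.$$
If $u=Df_{|C}$, then $Iu=f-f(0)$ on $C$, and this function is $\norm{u}$-Lipschitz because $C$ is convex. By density, $I$ maps $X_C$ into $Lip_0(C)$ with norm at most $1$. By Ascoli's theorem, $I$ is compact as an operator into $C(C)$.

\begin{lemma}\label{LemTight}
The space $X_C$ is strongly tight.
\end{lemma}

\begin{proof}
Let $\varphi,f\in\mathcal A$ and $u=Df_{|C}$. The product rule gives, on $C$,
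$$\varphi u=D\big(\varphi\,(f-f(0))\big)-(Iu)\,D\varphi .$$
Hence $H_\varphi u=-(Iu)\,D\varphi+X_C$. This identity extends to all $u\in X_C$, so $H_\varphi$ factors through the compact operator $I:X_C\to C(C)$. By the Stone--Weierstrass theorem, the restrictions of the elements of $\mathcal A$ are dense in $C(C)$.
\end{proof}

\begin{lemma}\label{LemIso}
The operator $j:\F{C}\to X_C^*$ defined by $\langle j\mu,u\rangle=\langle\mu,Iu\rangle$ is an isometric embedding.
\end{lemma}

\begin{proof}
We already know that $\norm{j}\leq 1$. Let $\mu$ be supported on a finite set $P\subset C$ containing $0$. Let $f\in Lip_0(P)$ be $1$-Lipschitz with $\langle\mu,f\rangle=\norm{\mu}$. For $p,q\in P$ choose $z_{pq}^*\in B_{Z^*}$ with $z^*_{pq}(q-p)=\norm{q-p}$, and set
$$f_0(x)=\min_{p\in P}\,\max_{q\in P}\,\big(f(p)+z_{pq}^*(x-p)\big).$$
For $x\in P$ the inner maximum is $f(p)+\norm{x-p}$, so $f_0=f$ on $P$.

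In this formula replace each maximum $\max_i a_i$ by $\frac1N\log\sum_i e^{Na_i}$, and the minimum $\min_i a_i$ by $-\frac1N\log\sum_i e^{-Na_i}$. We obtain functions $f_N\in\mathcal A$ converging pointwise to $f_0$. At every point, $Df_N$ is a convex combination of the $z^*_{pq}$, so it has norm at most $1$. Therefore
$$\norm{j\mu}\geq\lim_N\langle\mu,f_N-f_N(0)\rangle=\norm{\mu}.$$
The finitely supported elements are dense in $\F{C}$, and the lemma follows.
\end{proof}

To pass to unbounded sets we use Proposition 4.3 of \cite{K1}: if $M$ is a pointed metric space and $M_i=\{x\in M: d(x,0)\leq 2^i\}$, then for every $\eps>0$ the space $\F{M}$ is $(1+\eps)$-isomorphic to a subspace of $\big(\oplus_{i\in\Z}\F{M_i}\big)_{\ell_1}$.

\begin{proof}[Proof of Theorem \ref{ThmTight}]
After a translation, the base point of $M$ is the origin of $Z$. Each $M_i$ is compact, and so is its closed convex hull $C_i$. Let $K$ be the one-point compactification of the disjoint union of the $C_i$, $i\in\Z$, and let
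$$X=\{u\in C(K,Z^*):\ u(\infty)=0\ \text{ and }\ u_{|C_i}\in X_{C_i}\text{ for all } i\}.$$
This is the $c_0$-sum of the spaces $X_{C_i}$. By Lemma \ref{LemIso}, $X^*$ contains $\big(\oplus_{i\in\Z}\F{M_i}\big)_{\ell_1}$ isometrically.

It remains to check strong tightness. The functions $\varphi=c+\psi$, where $c$ is constant and $\psi$ is supported on finitely many $C_i$, are dense in $C(K)$. For such a function $H_\varphi=H_\psi$, which is a finite sum of compact operators by Lemma \ref{LemTight}.
\end{proof}

\begin{remark}\label{RemCr}
For $r\geq1$, the map $f\mapsto(\partial^\alpha f)_{|\alpha|\leq r}$ is an isomorphism from $C^r([0,1]^d)$ onto a strongly tight subspace of $C([0,1]^d,E)$, with $E$ Euclidean. Indeed, for smooth $\varphi$, the difference $\varphi\,\partial^\alpha f-\partial^\alpha(\varphi f)$ involves only derivatives of $f$ of order less than $r$. By Ascoli's theorem it is a compact operator applied to $f$.
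\end{remark}

\section{Property $\Q$}

\begin{theorem}\label{ThmQ}
Let $E$ be a reflexive Banach space and let $X$ be a strongly tight subspace of $C(K,E)$. Then $X^*$ has property $\Q$ with any constant greater than $6$.

In particular, if $M$ is a proper subset of a reflexive Banach space, then $\F{M}$ has property $\Q$ with constant $7$.
\end{theorem}

We will need two standard facts, whose short proofs we include.

\begin{lemma}\label{LemDom}
Let $X$ be a closed subspace of $C(K,E)$ and $y\in X^*$. There are an extension $\widehat y\in C(K,E)^*$ of $y$ and a positive Radon measure $\nu$ on $K$ such that $\nu(K)=\norm{y}$ and
$$|\langle\widehat y,v\rangle|\leq\int_K\norm{v(x)}\,d\nu(x),\qquad v\in C(K,E).$$
\end{lemma}

\begin{proof}
Give $B_{E^*}$ its weak$^*$ topology. Sending $v$ to the function $(x,e^*)\mapsto e^*(v(x))$ embeds $C(K,E)$ isometrically into $C(K\times B_{E^*})$. By the Hahn--Banach theorem, $y$ is represented by a measure $\sigma$ on $K\times B_{E^*}$ of norm $\norm{y}$. Let $\widehat y$ be integration against $\sigma$, and let $\nu$ be the first marginal of $|\sigma|$.
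\end{proof}

If $T:X\to Y$ is weakly compact, then $T^{**}$ takes its values in $Y$. Given $U\in X^{**}$, we say that $u\in X$ is \emph{$\eta$-close to $U$ for $T$} if $\norm{Tu-T^{**}U}<\eta$.

\begin{lemma}\label{LemApp}
Let $T_1,\dots,T_l$ be weakly compact operators defined on $X$, let $U\in B_{X^{**}}$ and let $\eta>0$. Some $u\in B_X$ is $\eta$-close to $U$ for each $T_i$.
\end{lemma}

\begin{proof}
The operator $T=(T_1,\dots,T_l)$, with values in the $\ell_\infty$-sum of the target spaces, is weakly compact. By Goldstine's theorem, $T^{**}U$ belongs to the weak closure of $T(B_X)$. This set is convex, so its weak closure is its norm closure.
\end{proof}

We will apply this lemma to linear forms, to the operators $H_\varphi$, and to the natural map from $X$ to $L_1(\nu;E)$, where $\nu$ is a finite positive measure on $K$. When $E$ is reflexive, this last map is weakly compact because it factors through the reflexive space $L_2(\nu;E)$. We also recall that if $T$ is compact, then $T^{**}$ is weak$^*$-to-norm continuous on bounded sets.

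\medskip

The proof of the theorem chooses two interlaced tuples one entry at a time. Alongside them it builds an element of $X$ which almost norms the image of the first tuple and almost annihilates the image of the second. This element is a sum of increments, and each increment is switched off where the current sum is large. That is what keeps the norm bounded independently of $k$.

\begin{proof}[Proof of Theorem \ref{ThmQ}]
The second assertion follows from the first and Theorem \ref{ThmTight}.

Let $\Phi:[\N]^k\to X^*$ satisfy $\norm{\Phi(\bar n)-\Phi(\bar m)}\leq1$ for all interlaced pairs. The tuples $(n_1,\dots,n_k)$ and $(n_2,\dots,n_k,n)$ are interlaced for $n>n_k$. Any two tuples can be led to a common one by $k$ such shifts, so $\Phi$ is bounded.

Fix a non-principal ultrafilter $\U$ on $\N$. A bounded map $F$ from $[\N]^k$ to a dual space is extended to all shorter tuples $s$, including the empty one, by the downward recursion
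\begin{equation}\label{EqRec}
F(s)=w^*\text{-}\lim_{n,\U}F(s,n).
\end{equation}
We extend $\Phi$ in this way. Subtracting a constant, we may assume that $\Phi(\emptyset)=0$. Let $R\geq1$ be an upper bound for $\norm{\Phi}$. Put $r(\bar n)=\norm{\Phi(\bar n)}$ for $\bar n\in[\N]^k$, and extend the real function $r$ by \eqref{EqRec}. We will show that
\begin{equation}\label{EqClaim}
r(\emptyset)\leq 3.
\end{equation}

This suffices. Indeed, given $c>3$, we can then choose the elements of an infinite set $A$ one after the other so that $r(s)<c$ for all tuples $s$ in $A$ of length at most $k$. At each step there are finitely many conditions on the next element, and each holds on a set belonging to $\U$. The diameter of $\Phi([A]^k)$ is then at most $2c$.

\medskip

Fix $\eps\in(0,1)$. For $\bar n\in[\N]^k$ choose $U(\bar n)\in B_X$ with
$$\langle\Phi(\bar n),U(\bar n)\rangle\geq r(\bar n)-\eps,$$
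and let $\nu(\bar n)$ be the measure associated with $\Phi(\bar n)$ by Lemma \ref{LemDom}. Extend $U$ and $\nu$ by \eqref{EqRec}, in $X^{**}$ and in $C(K)^*$ respectively. For every tuple $s$ of length at most $k$ we then have $U(s)\in B_{X^{**}}$, and $\nu(s)$ is a positive measure of mass at most $R$. Let $J_s:X\to L_1(\nu(s);E)$ be the natural map. Set
$$\Lambda=\frac4\eps+3R+3,\qquad \delta_t=\eps\Lambda^{t-k}\quad(0\leq t\leq k),\qquad \eta=\min\Big\{\delta_0,\ \frac{\eps}{k(3R+4)}\Big\}.$$

We construct integers $n_1<m_1<\dots<n_k<m_k$ and elements $g_0,\dots,g_k$ of $X$. With the notation $s_t=(n_1,\dots,n_t)$ and $s_t'=(m_1,\dots,m_t)$, they will satisfy:
\begin{enumerate}
\item[(a)] $\norm{g_t}\leq 3+2\eps+3t\eta$;
\item[(b)] $\norm{J_{s_t}g_t-J_{s_t}^{**}U(s_t)}\leq\delta_t$;
\item[(c)] $|\langle\Phi(s_t'),g_t\rangle|\leq t(3R+4)\eta$;
\item[(d)] $r(s_t)\geq r(\emptyset)-t\eta$.
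\end{enumerate}

For $t=0$, Lemma \ref{LemApp} gives $g_0\in B_X$ satisfying (b). Condition (c) holds because $\Phi(\emptyset)=0$, and (a) and (d) are clear.

\medskip

Assume that the construction has reached some $t<k$, and write $g=g_t$, $s=s_t$ and $s'=s'_t$. Choose a continuous function $\varphi:K\to[0,1]$ such that
$$\varphi(x)=1\ \text{ if }\norm{g(x)}\leq1+\eps,\qquad \varphi(x)=0\ \text{ if }\norm{g(x)}\geq1+2\eps.$$
We claim that for all $a,b\in B_X$ and $x\in K$,
\begin{align}
\norm{g+\varphi(a-b)}&\leq\max\{\norm{g},\,3+2\eps\},\label{EqSup}\\
\norm{g(x)+\varphi(x)(a(x)-b(x))-a(x)}&\leq\Big(1+\frac2\eps\Big)\norm{g(x)-b(x)}.\label{EqPoint}
\end{align}
The first inequality follows from the choice of $\varphi$. For the second, note that
$$g+\varphi(a-b)-a=(g-b)-(1-\varphi)(a-b).$$
If $\varphi(x)\neq1$, then $\norm{g(x)}>1+\eps$ and so $\norm{g(x)-b(x)}>\eps$. Thus $1-\varphi(x)\leq\norm{g(x)-b(x)}/\eps$ at every point, which gives \eqref{EqPoint}.

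Let $\widehat y\in C(K,E)^*$ be an extension of $\Phi(s')$ of norm at most $R$, and define $\lambda\in X^*$ by $\lambda(v)=\langle\widehat y,\varphi v\rangle$. We now make three choices, in this order.

\smallskip

First, by Lemma \ref{LemApp}, we choose $b\in B_X$ which is $\eta$-close to $U(s)$ for $J_s$, $H_\varphi$ and $\lambda$. By (b),
\begin{equation}\label{EqOld}
\int_K\norm{g(x)-b(x)}\,d\nu(s)(x)<\delta_t+\eta\leq2\delta_t .
\end{equation}

Second, we choose $n=n_{t+1}$, larger than all the integers already selected, such that
\begin{gather}
\int_K\norm{g(x)-b(x)}\,d\nu(s,n)(x)<2\delta_t,\label{EqNew}\\
\norm{H_\varphi^{**}(U(s,n)-U(s))}<\eta,\qquad |\langle U(s,n)-U(s),\lambda\rangle|<\eta,\label{EqWeak}
\end{gather}
and $r(s,n)>r(s)-\eta$. Each of these conditions holds on a set belonging to $\U$. For \eqref{EqNew}, this follows from \eqref{EqOld}, since the integrand is a fixed continuous function. For the first inequality in \eqref{EqWeak}, it follows from the compactness of $H_\varphi$. The other two follow directly from \eqref{EqRec}. In particular (d) holds for $t+1$.

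Third, we choose $a\in B_X$ which is $\eta$-close to $U(s,n)$ for $J_{(s,n)}$, $H_\varphi$ and $\lambda$.

\smallskip

By \eqref{EqWeak} we have $\norm{H_\varphi(a-b)}<3\eta$ and $|\lambda(a-b)|<3\eta$. The first inequality provides $w\in X$ with
$$\norm{w-\varphi(a-b)}<3\eta .$$
We set $g_{t+1}=g+w$. Then (a) follows from \eqref{EqSup}. By \eqref{EqPoint}, \eqref{EqNew} and the choice of $a$,
\begin{align*}
\norm{J_{(s,n)}g_{t+1}-J_{(s,n)}^{**}U(s,n)}&\leq\int_K\norm{g_{t+1}(x)-a(x)}\,d\nu(s,n)(x)+\eta\\
&\leq 2\Big(1+\frac2\eps\Big)\delta_t+3R\eta+\eta\leq\Lambda\delta_t=\delta_{t+1},
\end{align*}
which is (b). Moreover
$$|\langle\Phi(s'),w\rangle|\leq|\lambda(a-b)|+3R\eta\leq(3R+3)\eta .$$
Now that $g_{t+1}$ is fixed, \eqref{EqRec} allows us to choose $m_{t+1}>n_{t+1}$ with
$$|\langle\Phi(s',m_{t+1})-\Phi(s'),g_{t+1}\rangle|<\eta .$$
The last two estimates give (c) for $t+1$, and the construction is complete.

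\medskip

Let $\bar n=s_k$ and $\bar m=s'_k$. Since $U(\bar n)\in X$, condition (b) reads
$$\int_K\norm{g_k(x)-U(\bar n)(x)}\,d\nu(\bar n)(x)\leq\eps .$$
By Lemma \ref{LemDom} and (d),
$$\langle\Phi(\bar n),g_k\rangle\geq r(\bar n)-2\eps\geq r(\emptyset)-3\eps .$$
Conditions (c) and (a) give $|\langle\Phi(\bar m),g_k\rangle|\leq\eps$ and $\norm{g_k}\leq3+3\eps$. As $\bar n$ and $\bar m$ are interlaced,
$$r(\emptyset)-4\eps\leq\langle\Phi(\bar n)-\Phi(\bar m),g_k\rangle\leq3+3\eps .$$
The number $r(\emptyset)$ does not depend on $\eps$, so \eqref{EqClaim} follows.
\end{proof}

\section{Application to embeddings of $c_0$ and $\ell_q$}

We can now answer the question of the introduction. The deduction from property $\Q$ is Kalton's \cite{K2}.

\begin{corollary}\label{CorC0}
Let $M$ be a proper subset of a reflexive Banach space, for instance $M=\R^d$. Then $c_0$ does not coarsely embed into $\F{M}$, and the unit ball of $c_0$ does not uniformly embed into $\F{M}$. The same is true with $C^r([0,1]^d)^*$ in place of $\F{M}$, for all integers $r,d\geq 1$.
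\end{corollary}

\begin{proof}
By Theorem \ref{ThmQ} and Remark \ref{RemCr}, the target space has property $\Q$ with some constant $C$. Let $(e_i)$ be the unit vector basis of $c_0$, and for $\bar n\in[\N]^k$ put
$$\sigma_k(\bar n)=\sum_{t=1}^k(e_1+\dots+e_{n_t}).$$
The $i$-th coordinate of this vector is the number of entries of $\bar n$ which are at least $i$. Hence $\norm{\sigma_k(\bar n)-\sigma_k(\bar m)}$ is at most $1$ for interlaced tuples, and equals $k$ when $n_k<m_1$.

If $\psi$ were a coarse embedding with moduli $\rho$ and $\omega$, property $\Q$ applied to a multiple of $\psi\circ\sigma_k$ would give $\rho(k)\leq C\omega(1)$ for every $k$. This is impossible.

If $\psi$ is defined on $B_{c_0}$ and has modulus of continuity $\omega$, we use $\psi\circ(\sigma_k/k)$ instead. We find two points at distance $1$ whose images are at distance at most $C\omega(1/k)$. Since $k$ is arbitrary, $\psi$ and $\psi^{-1}$ cannot both be uniformly continuous.
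\end{proof}

For the spaces $\ell_q$ we need a different obstruction, since they have property $\Q$. When $E$ is a Hilbert space, the increments in the stopping argument can be made almost orthogonal. This gives the following estimate.

\begin{proposition}\label{PropLower}
Let $E$ be a Hilbert space and $X$ a strongly tight subspace of $C(K,E)$. Let $(y_n)$ be a weak$^*$-null sequence in $X^*$ with $1<\norm{y_n}\leq R$ for all $n$. For every $k$ there are $n_1<\dots<n_k$ such that
$$\norm{y_{n_1}+\dots+y_{n_k}}\geq\frac{\sqrt k}{32\sqrt R}.$$
\end{proposition}

\begin{proof}
Choose $u_n\in B_X$ with $\langle y_n,u_n\rangle\geq1$, and let $\widehat y_n$ and $\nu_n$ be given by Lemma \ref{LemDom}. Let $U\in B_{X^{**}}$ and $\nu$ be the weak$^*$ limits of $(u_n)$ and $(\nu_n)$ along a non-principal ultrafilter. Put $L=\sqrt{40Rk}$. Starting from $g_0=0$ and $z_0=0$, we construct $g_t\in X$ and $z_t=y_{n_1}+\dots+y_{n_t}$, for $t\leq k$, such that
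\begin{equation}\label{EqInv}
\norm{g_t}<2L+3,\qquad\int_K\norm{g_t(x)}^2\,d\nu(x)\leq5Rt,\qquad\langle z_t,g_t\rangle\geq\frac t2 .
\end{equation}

Suppose that $g=g_t$ and $z_t$ have been obtained, with $t<k$. Let $\varphi:K\to[0,1]$ be continuous, equal to $1$ where $\norm{g(x)}\leq L$ and to $0$ where $\norm{g(x)}\geq2L$. Chebyshev's inequality gives
$$\int_K(1-\varphi)\,d\nu\leq \frac{5Rk}{L^2}=\frac18.$$
Define two linear forms on $X$ by
$$\lambda_1(v)=\sum_{i\leq t}\langle\widehat y_{n_i},\varphi v\rangle,\qquad\lambda_2(v)=\int_K\varphi(x)\,\big(g(x),v(x)\big)_E\,d\nu(x).$$
Let $\eta\in(0,1)$, and choose $b\in B_X$ which is $\eta$-close to $U$ for $H_\varphi$, $\lambda_1$ and $\lambda_2$. These three operators are compact. We can therefore choose $n=n_{t+1}$, larger than the previous indices, such that $u_n$ is also $\eta$-close to $U$ for them and
$$\int_K(1-\varphi)\,d\nu_n<\frac16,\qquad|\langle y_n,g\rangle|<\eta,\qquad|\langle y_n,b\rangle|<\eta .$$
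Put $v=u_n-b$. Then $\norm{v}\leq2$, $|\lambda_1(v)|<2\eta$ and $|\lambda_2(v)|<2\eta$, and there is $w\in X$ with $\norm{w-\varphi v}<2\eta$. We have
\begin{align*}
\norm{g+\varphi v}&\leq\max\{\norm{g},2L+2\},\\
\int_K\norm{g(x)+\varphi(x)v(x)}^2\,d\nu(x)&\leq5Rt+4\eta+4R,\\
\langle\widehat y_n,\varphi v\rangle&\geq\langle y_n,v\rangle-2\int_K(1-\varphi)\,d\nu_n\geq\frac23-\eta .
\end{align*}
Set $g_{t+1}=g+w$. The first two estimates give the first two conditions in \eqref{EqInv} for $t+1$, provided that $\eta$ is small enough. The third gives
\begin{align*}
\langle z_t+y_n,g+w\rangle&\geq\frac t2-|\langle z_t,w\rangle|-|\langle y_n,g\rangle|+\langle y_n,w\rangle\\
&\geq\frac t2+\frac23-(4+2kR+2R)\eta,
\end{align*}
which is at least $(t+1)/2$ for small $\eta$.

At the last step we obtain
$$\norm{z_k}\geq \frac{k}{4L+6}\geq\frac{\sqrt k}{32\sqrt R}.\qedhere$$
\end{proof}

\begin{corollary}
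Let $1\leq q<\infty$ and $d\geq 1$. Then $\ell_q$ bi-Lipschitz embeds into $\F{\R^d}$ if and only if $q\leq2$. For $q>2$, it does not bi-Lipschitz embed into the free space over any proper subset of a Hilbert space, nor into $C^r([0,1]^d)^*$.
\end{corollary}

\begin{proof}
For $q\leq2$, the space $\ell_q$ embeds linearly into $L_1=\F{\R}$, which is a subspace of $\F{\R^d}$.

Let $q>2$. A proper subset of a Hilbert space lies in a separable closed subspace. By Theorem \ref{ThmTight} and Remark \ref{RemCr}, it is thus enough to exclude a bi-Lipschitz embedding of $\ell_q$ into $X^*$, where $X$ is a separable strongly tight subspace of $C(K,E)$ and $E$ is a Hilbert space.

By a theorem of S. Heinrich and P. Mankiewicz \cite{HM}, a separable Banach space which bi-Lipschitz embeds into the dual of a separable Banach space is isomorphic to a subspace of that dual. So $X^*$ would contain a sequence $(y_n)$ equivalent to the unit vector basis of $\ell_q$. This sequence is weakly null, and after scaling $\norm{y_n}>1$ for all $n$. Proposition \ref{PropLower} would then give $\sqrt k\leq Ck^{1/q}$ for some $C$ and all $k$, which is false.
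\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item Reflexivity cannot be dropped from Theorem \ref{ThmQ} or Corollary \ref{CorC0}. G. Godefroy and N. Ozawa \cite{GO} showed that if a closed convex set $C$ contains $0$ and spans a dense subspace of a separable Banach space $Z$, then $Z$ is linearly isometric to a subspace of $\F{C}$. This applies to the closed convex hull of $\{e_i/i: i\geq1\}$ in $c_0$, which is compact.
\item We use properness to make the operator $I$ of Section 2 compact. We do not know whether $\F{\ell_2}$ has property $\Q$.
\end{enumerate}
\end{remark}

\end{document}
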